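\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\lcs}{\operatorname{lcs}}

\title[]{Square-free extensions in every logarithmic window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An \emph{extension} of a word is obtained by inserting one letter. Hng and Rathke proved that every square-free word over $k\ge5$ letters has a square-free extension. We show that for a word of length $n$, the insertion can be made within any prescribed run of $O(\log n)$ consecutive positions, and that this order is optimal. More precisely, any $t$ consecutive positions admit at least $(k-\frac{14}{3})t-O(\log n)$ square-free extensions. The previous count concerned the whole word and had $4.896$ in place of $\frac{14}3$. The conjecture that every square-free word over four letters has a square-free extension remains open. We prove a weak form of it with a sharp bound, and we show that the insertion cannot be confined to a bounded suffix, answering a question of Grytczuk, Kordulewski, and Pawlik.
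\end{abstract}
\maketitle

\section{Introduction}
We consider finite words over a finite alphabet. A \emph{factor} of a word is a block of consecutive letters. A word $XX$ with $X$ nonempty is a \emph{square} of \emph{period} $|X|$, and a word with no square among its factors is \emph{square-free}. By a theorem of Thue \cite{Thue}, there is an infinite square-free word over three letters. Grytczuk, Kordulewski, and Niewiadomski \cite{GKN} asked when a square-free word can be lengthened by an insertion.

\begin{definition}
A word $W$ of length $n$ has \emph{gaps} $0,1,\dots,n$, where gap $b$ follows the first $b$ letters. The \emph{extension} $W+_bc$ is obtained by inserting the letter $c$ at gap $b$. A square-free word with no square-free extension is \emph{extremal}.
\end{definition}

Infinitely many ternary words are extremal \cite{GKN}, and Mol and Rampersad \cite{MR} determined their lengths. Larger alphabets are expected to behave differently.

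\begin{conjecture}[\cite{GKN}, \cite{MR}]\label{conj}
Over $k\ge4$ letters, every square-free word has a square-free extension.
\end{conjecture}

Hong and Zhang \cite{HZ}, building on ideas of Ter-Saakov and Zhang \cite{TZ}, proved this for $k\ge17$ by counting the insertions that create a square. The best result to date is due to Hng and Rathke \cite{HR}. With the help of a computer, they showed that at most $4.896n+12.73$ of the $k(n+1)$ insertions create a square, and deduced Conjecture~\ref{conj} for $k\ge5$. For $k=5$, this count still allows all the square-free extensions to come from about $2\%$ of the gaps. Our main result improves the count and shows that square-free extensions occur throughout the word. Logarithms written $\log$ are to base $2$.

\begin{theorem}\label{main}
Let $W$ be a square-free word of length $n\ge1$ over $k$ letters.
\begin{enumerate}
\item $W$ has at least $(k-\frac{14}{3})n+k-13$ square-free extensions.
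\item Any $t$ consecutive gaps of $W$ yield at least $(k-\frac{14}{3})t-110\log n-11$ square-free extensions.
\end{enumerate}
In particular, if $k\ge5$, then any $330\log n+34$ or more consecutive gaps include one at which a letter can be inserted without creating a square.
\end{theorem}

For $k=5$, part (1) raises the guaranteed number of extensions from about $0.104n$ to about $n/3$. The proof uses the computation of \cite{HR} for periods below $40$. The rest of the paper needs no computer.

The \emph{nonchalant words} $G_0,G_1,\dots$ of \cite{GKN} are defined over an ordered alphabet. The word $G_0$ is empty, and $G_{n+1}$ is the square-free extension of $G_n$ that uses the rightmost possible gap and, at that gap, the least possible letter. For $k\ge5$ the sequence is infinite and converges to an infinite word \cite{HR}. The proof there shows that roughly the first $n/49$ letters of $G_n$ are final. In fact almost all of them are.

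\begin{corollary}\label{cor:nonchalant}
For $k\ge5$ and $n\ge1$, the nonchalant word $G_n$ and the limit word have a common prefix of length at least $n-330\log n-34$.
\end{corollary}

By Theorem~\ref{main}(2), a run of gaps with no square-free extension has length $O((\log n)/k)$ when $k\ge5$. This is best possible up to an absolute constant.

\begin{theorem}\label{sharp}
For every $k\ge4$ there are arbitrarily large $n$ and square-free words of length $n$ over $k$ letters with no square-free extension at any of their last $\lceil(\log n)/k\rceil$ gaps.
\end{theorem}

Grytczuk, Kordulewski, and Pawlik \cite{GKP} asked whether there is a constant $t$ such that every square-free word over four letters can be extended at one of its last $t$ gaps. Theorem~\ref{sharp} answers this in the negative. Our construction adapts theirs, which works over five letters and does not cover the final gap.

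We do not settle Conjecture~\ref{conj} for $k=4$. We do prove it for the squares that begin or end with the inserted letter.

\begin{theorem}\label{weak}
Let $W$ be a square-free word of length $n$ over $k$ letters. There are at least
\[
(k-4)n+k+2\lfloor\log(n+1)\rfloor
\]
ways to choose a factorization $W=W_1W_2$ and a letter $c$ so that $W_1c$ and $cW_2$ are both square-free. In particular, such a choice exists whenever $k\ge4$.
\end{theorem}

\begin{corollary}\label{cor:class}
Suppose that there are no letters $x,y,c$ for which both $xy$ and $xcy$ are factors of the square-free word $W$. Then the bound of Theorem~\ref{weak} holds for the number of square-free extensions of $W$. Thus Conjecture~\ref{conj} holds for such words, which include all square-free words in which one letter occupies every other position.
\end{corollary}

Both bounds are attained by the Zimin words, defined by $Z_1=1$ and $Z_k=Z_{k-1}\,k\,Z_{k-1}$. Indeed, $Z_k$ has length $n=2^k-1$ and satisfies the hypothesis of Corollary~\ref{cor:class}. Solving the recurrence in \cite{GKP} shows that for $k\ge3$ it has exactly $(k-4)n+3k$ square-free extensions over $k$ letters. It follows that the constant $\frac{14}{3}$ in Theorem~\ref{main} cannot be replaced by a constant below $4$ that is valid for all alphabets. We do not know whether it can be replaced by $4$.

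\section{Proof of Theorem~\ref{main}}

Fix a square-free word $W=w_1\cdots w_n$. As in \cite{HZ}, we sort the squares created by insertions according to their period and the half that contains the inserted letter. As in \cite{HR}, we keep only a shortest square for each insertion. Intervals of positions are sets of consecutive integers.

\begin{definition}
A pair $N=(b,c)$ is \emph{bad} if $W+_bc$ contains a square. Its \emph{period} $\ell$ is the least period of such a square. For each bad pair with $\ell\ge2$, fix one square of period $\ell$. The \emph{sign} of $N$ is $1$ if the inserted letter lies in the first half of this square, and $-1$ otherwise.

The other half is a factor of $W$. The interval $J$ of its $\ell$ positions in $W$ is the \emph{copy} of $N$, and the position $m\in J$ corresponding to the inserted letter is the \emph{mark}. Write $J=[m-u,m+v]$. We call $N$ \emph{right-heavy} if $v\ge u$, and \emph{left-heavy} otherwise.
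\end{definition}

Reversing $W$ exchanges the signs, so we study sign $1$. In that case $m=b+\ell$ and $w_m=c$, and for $y\in J$ we have
\begin{equation}\label{eq:shift}
w_y=w_{y-\ell+1}\quad\text{if }y<m,\qquad\qquad w_y=w_{y-\ell}\quad\text{if }y>m.
\end{equation}
For real $L\ge1$, let $\cA(L)$ be the set of bad pairs with $L\le\ell-1<3L/2$. Consider $N,N'\in\cA(L)$, with primes denoting the data of $N'$, and put $\delta=|\ell-\ell'|$. Then $2\delta<\min(\ell,\ell')-1$, so
\begin{equation}\label{eq:heavy}
\delta+1\le\lfloor\ell/2\rfloor\le\max(u,v),
\end{equation}
and likewise for $N'$.

Two nearby occurrences of a long factor force a square, a fact that underlies most bounds on repeats in words (see \cite{HZ}, \cite{GIIKM}). The next lemma shows that, for shortest squares, this remains useful across a single mark.

\begin{lemma}\label{lem:mark}
Let $N,N'\in\cA(L)$ be distinct and of sign $1$, and let $Z\subseteq J\cap J'$ be an interval of $\delta+1$ positions. If $m\in Z$, then $m'\in Z$ and $m'\ne m$.
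\end{lemma}
\begin{proof}
Suppose first that $m'=m$. Then $\delta\ge1$, since the mark and the period determine the pair. Delete the letter at $m$ from the factor on $Z$. By \eqref{eq:shift}, the resulting word of length $\delta$ occurs in $W$ starting at both $\min Z-\ell+1$ and $\min Z-\ell'+1$. These two occurrences form a square, a contradiction.

Suppose next that $m'\notin Z$. Then there is $q\in\{\ell'-1,\ell'\}$ with $w_y=w_{y-q}$ for all $y\in Z$. Put $s=\ell-q$ if $q<\ell$, and $s=q-\ell+1$ if $q\ge\ell$. By \eqref{eq:heavy}, $1\le s\le\delta+1<\ell$. Choose an interval $[y,y+s-1]\subseteq Z$ containing $m$, and write its factor as $Y=Y_1cY_2$, with $c$ at position $m$.

By \eqref{eq:shift}, the word $Y_1Y_2$ occupies $[y-\ell+1,\,y+s-1-\ell]$, with gap $b$ between $Y_1$ and $Y_2$. The word $Y$ occupies $[y-q,\,y+s-1-q]$. By the choice of $s$, this occurrence immediately follows that of $Y_1Y_2$ if $q<\ell$, and immediately precedes it if $q\ge\ell$. Hence $W+_bc$ contains $YY$, which contradicts the minimality of $\ell$.
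\end{proof}

Call two distinct members of $\cA(L)$ \emph{close} if $|J\cap J'|>\delta$.

\begin{proposition}\label{key}
No three members of $\cA(L)$ of the same sign are pairwise close.
\end{proposition}
\begin{proof}
Take the sign to be $1$. We first show that if $N$ and $N'$ are close and $I=J\cap J'$, then one of the following holds.
\begin{enumerate}
\item[(a)] After exchanging $N$ and $N'$ if necessary, $\ell'=\ell+1$ and $m<y<m'$ for all $y\in I$.
\item[(b)] Both marks lie in $I$, we have $\ell\ne\ell'$, and one of $N,N'$ is right-heavy while the other is left-heavy.
\end{enumerate}

{\bf Case 1.} $I$ contains neither mark. Then $w_{y-q}=w_y=w_{y-q'}$ for all $y\in I$, where $q\in\{\ell-1,\ell\}$ and $q'\in\{\ell'-1,\ell'\}$ are given by \eqref{eq:shift}. Since $|q-q'|\le\delta+1\le|I|$ and $W$ is square-free, $q=q'$. If $I$ were to the right of both marks, the larger mark would lie in $I$. Similarly, $I$ is not to the left of both. So $I$ lies between the marks, say with $m<m'$. Then $\ell=q=q'=\ell'-1$, which gives (a).

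{\bf Case 2.} $I$ contains a mark. Some interval of $\delta+1$ positions in $I$ contains that mark. By Lemma~\ref{lem:mark} it contains both marks, and they are distinct, say $m<m'\le m+\delta$. In particular $\delta\ge1$. If both pairs were right-heavy, then by \eqref{eq:heavy} the interval $[m+1,m+\delta+1]$ would lie in $I$. It contains $m'$ but not $m$, contrary to Lemma~\ref{lem:mark}. If both were left-heavy, the interval $[m'-\delta-1,m'-1]$ would give the same contradiction. So (b) holds.

Now suppose that $N_1,N_2,N_3$ are pairwise close. By (a) and (b), their periods are distinct. Their copies are pairwise intersecting intervals, so they share a position $y$. Two of the pairs, say $N_1$ and $N_2$, are heavy on the same side and therefore satisfy (a). We may assume that
\[
\ell_2=\ell_1+1,\qquad m_1<y<m_2,\qquad m_2\notin J_1,\qquad m_1\notin J_2.
\]
If $N_1$ and $N_3$ satisfied (a), then $y>m_1$ would force $\ell_3=\ell_1+1=\ell_2$. If $N_2$ and $N_3$ satisfied (a), then $y<m_2$ would force $\ell_3=\ell_2-1=\ell_1$. So $N_3$ satisfies (b) with each of $N_1$ and $N_2$. Therefore $[m_1,m_2]\subseteq J_3$ and $m_3\in J_1\cap J_2$, whence $m_1<m_3<m_2$.

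If $N_1$ and $N_2$ are right-heavy, consider $[m_1+1,m_1+v_1]$. This interval lies in $J_1\cap J_3$ and contains $m_3$ but not $m_1$. By \eqref{eq:heavy}, it has at least $|\ell_1-\ell_3|+1$ positions. A suitable subinterval contradicts Lemma~\ref{lem:mark}. If $N_1$ and $N_2$ are left-heavy, the same argument applies to $[m_2-u_2,m_2-1]\subseteq J_2\cap J_3$.
\end{proof}

\begin{corollary}\label{cor:counting}
The following bounds hold.
\begin{enumerate}
\item For every real $M\ge1$, at most $14.2\,n/M$ bad pairs have $\ell-1\ge M$.
\item For every position $g$, at most $55\log n$ bad pairs with $\ell\ge2$ have a chosen square that includes the letter at position $g$ of $W$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $L\ge1$ and $z$ be real, and let $H$ be an interval of positions. We claim that
\begin{equation}\label{eq:pack}
\sum_{N\in\cA(L),\ J\subseteq H}\max\bigl(0,\ \ell-2|\ell-1-z|\bigr)\le4|H|.
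\end{equation}
Represent $J$ by the open real interval $(\min J-1,\max J)$ of length $\ell$, and shorten it by $|\ell-1-z|$ at each end. Suppose that the shortened intervals of $N$ and $N'$ meet. Then either one of $J,J'$ contains the other, so that $|J\cap J'|=\min(\ell,\ell')>\delta$, or
\[
|J\cap J'|>|\ell-1-z|+|\ell'-1-z|\ge\delta.
\]
Either way $N$ and $N'$ are close. By Proposition~\ref{key}, each real point lies in at most two shortened intervals of each sign. This proves \eqref{eq:pack}.

For (1), write $x=\ell-1$ and take $H=[1,n]$, so that $\sum_{\cA(L)}(x-2|x-z|)\le4n$. Put
\[
f(\tau)=1-2\Bigl|1-\frac{6}{5\tau}\Bigr|,\qquad
\gamma=\int_1^{3/2}f(\tau)\,d\tau=\frac3{10}+\frac{12}5\ln\frac{25}{24}.
\]
Then $f\ge\frac35$ on $[1,\frac32]$, and $0.396<\gamma<0.4$. Take the inequality with $z=6L/5$, divide it by $\gamma L^2$, and integrate over $L\ge M$. Add $1/M$ times the inequality with $L=z=M$. The right side becomes $4(1+1/\gamma)n/M\le14.2\,n/M$.

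On the left side, only pairs with $x\ge M$ appear. Substituting $\tau=x/L$, we see that such a pair contributes
\[
\frac1\gamma\int_1^{\min(3/2,\,x/M)}f(\tau)\,d\tau
\]
to the integral. This equals $1$ if $x\ge3M/2$. Otherwise it is at least $x/M-1$, and the added inequality supplies a further $2-x/M$. Each pair thus contributes at least $1$, which proves (1).

For (2), consider the pairs in question that belong to $\cA(L)$. Their squares use $2\ell-1<3L+1$ consecutive letters of $W$, so their copies lie in an interval $H$ around $g$ with $|H|\le6L+1$. For $z=9L/8$, each term of \eqref{eq:pack} is at least $3L/4+1$. So there are at most $4(6L+1)/(3L/4+1)\le32$ such pairs. Since $\ell-1\le(n-1)/2$, all pairs with $\ell\ge2$ lie in the sets $\cA((3/2)^j)$ with $j\ge0$ and $(3/2)^{j+1}\le n$. The total is therefore at most $32\log_{3/2}n\le55\log n$.
\end{proof}

For short periods we use the following computer-assisted result. It is stated in \cite{HR} for \emph{minimal square-completing quadruples}; each bad pair of period $\ell$ gives at least one such quadruple of period $\ell$, and different pairs give different quadruples.

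\begin{lemma}[{Hng and Rathke \cite[Lemma 2.5]{HR}}]\label{lem:HR}
In a square-free word of length $n$ over any alphabet, the numbers of bad pairs with period in $[2,12]$, $[13,25]$, and $[26,39]$ are at most $(20n+140)/11$, $3n/10$, and $8n/45$, respectively.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
There are $2n$ bad pairs of period $1$. By Lemma~\ref{lem:HR} and Corollary~\ref{cor:counting}(1) with $M=39$, the number of bad pairs is at most
\begin{equation}\label{eq:total}
\Bigl(2+\frac{20}{11}+\frac3{10}+\frac8{45}+\frac{14.2}{39}\Bigr)n+\frac{140}{11}\le\frac{14}3n+13.
\end{equation}
Distinct pairs that are not bad give distinct words: an equality $W+_bc=W+_{b'}c'$ with $b<b'$ forces $c=w_{b+1}$. As there are $k(n+1)$ pairs, (1) follows.

For (2), let the gaps be $g,\dots,g+t-1$. They are exactly the gaps of the factor $F=w_{g+1}\cdots w_{g+t-1}$. By \eqref{eq:total} applied to $F$, at most $\frac{14}3(t-1)+13$ of the $kt$ insertions create a square in $F$. If any other insertion is bad for $W$, then each square it creates includes the letter at position $g$ or the letter at position $g+t$. At most two such insertions have period $1$, and by Corollary~\ref{cor:counting}(2) at most $110\log n$ have a larger period. In total at most $\frac{14}3t+110\log n+11$ of the insertions are bad, which gives (2). The bound in (2) is positive when $k\ge5$ and $t\ge330\log n+34$.
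\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonchalant}]
The sequence $(G_i)$ is infinite by \cite{HR}. Let $h(i)=i-330\log i-34$. If $h(i)>0$, then by Theorem~\ref{main} the step from $G_i$ to $G_{i+1}$ uses a gap $b\ge h(i)$. We may assume that $h(n)>0$. Then $n>500$, so $h$ is increasing on $[n,\infty)$. Hence no later step changes the first $\lceil h(n)\rceil$ letters of $G_n$.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}

Following \cite{GKP}, we substitute the extensions of a word $A$ into a Zimin word and then append $A$. The alphabet is $\{1,\dots,k\}$, and we separate the substituted words by the square-free word
\[
T=4124341424.
\]
A ternary square-free word contains a factor $xyx$ in every six consecutive letters, and the next letter differs from $x$ and $y$. So, after renaming letters, some infinite ternary square-free word contains $1312$ infinitely often. Hence there are arbitrarily long words $A$ over $\{1,2,3\}$ such that $A$ begins with $3$, ends with $13$, and $1A12$ is square-free. Fix such a word with $|A|=t+1\ge21$.

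\begin{definition}
Let $A_0=1A$ and $b_0=0$. Let $A_1,\dots,A_r$ list the extensions $A_i=A+_{b_i}c_i$ such that $b_i\ge2$, $A_i\ne A4$, and $TA_i$ is square-free. The \emph{blocks} are $A,A_0,A_1,\dots,A_r$.
\end{definition}

In every $A_i$ the inserted letter differs from its neighbors, and thus $r\le(k-2)t$. Write $\lcp$ and $\lcs$ for the lengths of the longest common prefix and suffix. Comparing letters at the insertion points shows that for $0\le i\le r$ and every block $B\ne A_i$,
\begin{equation}\label{eq:lcp}
\lcp(A_i,B)\le b_i,\qquad \lcs(A_i,B)\le|A|-b_i.
\end{equation}

\begin{lemma}\label{lem:TBT}
We have $r\ge1$, and $TBT$ is square-free for every block $B$.
\end{lemma}
\begin{proof}
First let $B$ be any square-free word over $\{1,2,3\}$ that does not begin with $2$. A square in $TB$ would have the last letter of $T$ in its second half, since $B$ contains no $4$. Then $T$ would end with $PYP$, where $P$ is nonempty and $Y$ is a nonempty prefix of $B$. The only nonempty suffixes of $T$ that occur twice in $T$ are $4$ and $24$, and the suffix $24$ is preceded by $4$. So $P=4$ and $Y=2$, a contradiction. Taking $B=A$, $A_0$, and $A1$, we find that $TB$ is square-free for every block $B$, and that $A1$ is among $A_1,\dots,A_r$.

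Now let $B$ be a block. A square in $TBT$ must include the last letter of $B$ and the letter $4$ that follows it.

{\bf Case 1.} This $4$ lies in the second half. The corresponding $4$ in the first half is not in the first $T$, since the period would then exceed $|B|$, which is more than half of $|TBT|$. So it is the inserted letter of $B$. The square is then $(U4V)^2$, where $B$ ends with $U4VU$ and $4V$ is a prefix of $T$. As $V$ contains no $4$, it is a prefix of $12$. Also $A$ ends with $UVU$. If $U$ is nonempty, then $AV$ ends with $(UV)^2$, although $A12$ is square-free. If $U$ is empty, then $V$ is empty because $A$ ends with $3$. This gives $B=A4$, which was excluded.

{\bf Case 2.} This $4$ lies in the first half. Then $T$ begins with $PYP$, where $P$ is nonempty and $Y$ is a nonempty suffix of $B$. The only nonempty prefixes of $T$ that occur twice in $T$ are $4$ and $41$. Since $Y$ contains at most one $4$, it is $12$, $1243$, or $243$. But $A$ ends with $13$, so no block ends with $12$ or $243$.
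\end{proof}

Define $P_0=T$ and $P_i=P_{i-1}A_iP_{i-1}$ for $1\le i\le r$, and put $Q=TA_0P_rA$.

\begin{proposition}\label{prop:QQ}
The only square factor of $QQ$ is $QQ$ itself.
\end{proposition}
\begin{proof}
Write $QQ=TB_1TB_2\cdots TB_{2d}$. The sequence of blocks $B_1,\dots,B_d$ consists of $A_0$, then the Zimin word on the symbols $A_1,\dots,A_r$, then $A$. Moreover $B_{j+d}=B_j$. The Zimin word is square-free, since each of its nonempty factors has a unique symbol of largest index.

The factors $414$ and $424$ occur in $QQ$ only within the displayed copies of $T$, once each per copy. Indeed, an inserted $4$ can be at distance two from another $4$ only in the factor $434$ at the end of a block.

Consider a square of period $\ell$ in $QQ$. By Lemma~\ref{lem:TBT}, it contains the suffix $41424$ of some copy of $T$. One of $414$ and $424$ then lies within a single half. So $\ell$ is the distance between two copies of $T$, say those preceding $B_j$ and $B_{j+s}$, and the first of them meets the first half of the square. If $s=d$, the square is $QQ$. Assume that $s\ne d$. Then no occurrence of the block $A$ or $A_0$ is at distance $s$ from an equal block.

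Let $E$ be the maximal interval of positions whose letter repeats $\ell$ places later that contains the first of these two copies of $T$. Then $|E|\ge\ell$. Decrease $j$ as long as $j>1$ and $B_{j-1}=B_{j+s-1}$; this changes neither $\ell$ nor $E$. Let $h\ge0$ be least with $B_{j+h}\ne B_{j+s+h}$. It exists because the last block is $A$, and $h<s$ because the Zimin word is square-free. Put
\[
\sigma=\lcs(B_{j-1},B_{j+s-1}),\qquad \pi=\lcp(B_{j+h},B_{j+s+h}),
\]
with $\sigma=0$ if $j=1$.

Only $A$ is a proper prefix or suffix of another block, and the extra letter is never $4$. As $T$ begins and ends with $4$, the matching that defines $E$ stops at these two pairs of unequal blocks. Therefore
\[
|E|=\sigma+|T|+\sum_{i=0}^{h-1}\bigl(|B_{j+i}|+|T|\bigr)+\pi,
\qquad
\ell=\sum_{i=0}^{s-1}\bigl(|B_{j+i}|+|T|\bigr).
\]
We have $\sigma,\pi\le|A|$, and every block has length at least $|A|$. So $|E|\ge\ell$ forces $h=s-1$ and $|Y|\le\sigma+\pi$, where $Y=B_{j+s-1}$. Note that both $\sigma$ and $\pi$ now compare $Y$ with a different block, unless $j=1$ and $\sigma=0$.

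If $Y=A_i$ for some $0\le i\le r$, then \eqref{eq:lcp} gives $\sigma+\pi\le|A|<|Y|$. If $Y=A$, then $B_{j+s}=A_0$, so $h=0$ and $s=1$. In this case $\pi=\lcp(A,A_0)=0$ and $\sigma=\lcs(A_1,A)<|A|$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Write $Q=4Q'$ and let $W=Q'4Q'$, which is square-free by Proposition~\ref{prop:QQ}. The word $W$ ends with $P_rA$, and $P_r$ ends with $T$. An insertion at one of the last $t$ gaps of $W$ turns the final $A$ into some $A'=A+_bc$ with $b\ge2$. There are three possibilities.
\begin{itemize}
\item $TA'$ contains a square. Then so does the extended word.
\item $A'=A4$. Then the extended word is the square $(Q'4)^2$.
\item $A'=A_i$ with $1\le i\le r$. Since $P_r$ ends with $P_i$, the extended word ends with the square $(P_{i-1}A_i)^2$.
\end{itemize}
Finally, $|Q|=(2^r+1)(t+12)-1$ and $r\le(k-2)t$. Hence $n=|W|\le2^{r+2}(t+12)\le2^{kt}$, so $t\ge(\log n)/k$, as required.
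\end{proof}

\section{Proof of Theorem~\ref{weak}}

Again let $W=w_1\cdots w_n$ be square-free. An \emph{almost-square} is an occurrence in $W$ of a factor $VcV$, where $c$ is a letter and $V$ may be empty. Its \emph{center} is the position of $c$, and its \emph{period} is $|V|+1$. The following spacing property is in the spirit of the three squares lemma of Crochemore and Rytter \cite{CR}.

\begin{proposition}\label{prop:spacing}
If two distinct almost-squares have periods $q\le q'<2q$ and centers $m,m'$, then $|m-m'|\ge q$.
\end{proposition}
\begin{proof}
Suppose not. Reversing $W$ if necessary, assume that $m\le m'\le m+q-1$. Put $\delta=q'-q\le q-1$. The left copies of $V$ in the two almost-squares occupy $[m-q+1,m-1]$ and $[m'-q'+1,m'-1]$.

If $\delta=0$, then $m<m'$, so $m$ lies in the second of these intervals. Thus $w_m=w_{m+q}$, and $w_{m-q+1}\cdots w_{m+q}$ is a square. If $\delta\ge1$, then both intervals contain $[m-\delta,m-1]$. For each of these $\delta$ positions $y$ we have $w_{y+q}=w_y=w_{y+q+\delta}$, which again gives a square.
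\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $\lambda=\lfloor\log(n+1)\rfloor$ and $0\le j\le\lambda$. The centers of the almost-squares with period in $[2^j,2^{j+1})$ lie in $[2^j,\,n+1-2^j]$. By Proposition~\ref{prop:spacing}, they are at least $2^j$ apart. So the number of almost-squares in $W$ is at most
\[
\sum_{j=0}^{\lambda}\Bigl(\Bigl\lfloor\frac{n+1}{2^j}\Bigr\rfloor-1\Bigr)\le(2n+1)-(\lambda+1)=2n-\lambda.
\]
If $cW_2$ contains a square, then $W_2$ begins with an almost-square $VcV$, and this occurrence determines both the factorization and $c$. Likewise, if $W_1c$ contains a square, then $W_1$ ends with an almost-square $VcV$. Hence at most $4n-2\lambda$ of the $k(n+1)$ choices fail.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Suppose that $W_1c$ and $cW_2$ are square-free but $W_1cW_2$ is not. A square in $W_1cW_2$ then includes the last letter $x$ of $W_1$, the inserted letter $c$, and the first letter $y$ of $W_2$. If the inserted letter ended the first half or began the second half, the square would be $UcUc$ or $cUcU$ with $U$ nonempty, and $W$ would contain $UU$. So $xcy$ lies within one half. The other half shows that $xcy$ is a factor of $W$, as is $xy$, contrary to the hypothesis. Thus every choice counted by Theorem~\ref{weak} gives a square-free extension, and these extensions are distinct, as in the proof of Theorem~\ref{main}.

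Finally, suppose that one letter occupies every other position of $W$. Then this letter is exactly one of $x,y$ for each factor $xy$, and it is both or neither of $x,y$ for each factor $xcy$. So the hypothesis holds.
\end{proof}

\end{document}
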